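\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sig}{S}
\DeclareMathOperator{\ISig}{IS}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ip}{ip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]

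\begin{document}

\title{Higher Rank Signatures: Sharp Rates,\\ Non-Compact State Spaces and Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonnier, Liu and Oberhauser proved that higher rank expected signatures induce the adapted topologies of Hoover--Keisler when time is discrete and the state space is compact. Pammer extended this to $\R^d$. We prove it for every separable Banach space, with a suitable normalization, and in continuous time, with an integrated signature. Examples show that neither extension holds without some such adjustment. We then make the original theorem quantitative and determine, up to constants, the modulus of continuity of the inverse embedding for each of the adapted topologies. In particular, for $[0,1]^d$-valued processes indexed by $\{0,\dots,T\}$ with $T\ge2$, the largest adapted Wasserstein distance compatible with a rank $T$ signature distance $\eps$ is of order $(\log\cdots\log\frac1\eps)^{-1/d}$, with $T$ logarithms.
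\end{abstract}

\section{Introduction}
Probability measures $\mu_n$ on $[0,1]$ converge weakly to $\mu$ exactly when
\[
\int x^m\mu_n(dx)\to\int x^m\mu(dx)\quad\text{for all }m\ge0 .
\]
This fact has a quantitative form: two measures that share $k$ moments are at Wasserstein distance $O(1/k)$, and this order is attained, see \cite{KV}. For adapted processes, weak convergence is replaced by a sequence of topologies $\tau_r$ that take the filtration into account. Bonnier, Liu and Oberhauser \cite{BLO} found the corresponding moments. Their maps $\Phi_r$ alternate signatures with conditional expectations, and the distance $d_r(\bX,\bY)=\|\Phi_r(\bX)-\Phi_r(\bY)\|$ induces $\tau_r$. This theorem gives no rate, and it assumes a compact state space and discrete time. Neither assumption can simply be deleted.

\begin{example}\label{ex:fail}
Details for both items are in Appendix~\ref{app:ex}.
\begin{enumerate}
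\item Let $b_1,b_2,\dots$ be orthonormal in $\ell^2$. Let $X^n$ stay at $0$ and jump at the last time to a uniformly chosen point of $\{b_1,\dots,b_n\}$. In the Hilbert tensor norm, the expected signature of $X^n$ converges to that of the zero process, although $\|X^n_T\|=1$.
\item In continuous time, let two coins be revealed at times $\frac12$ and $\frac12+\frac1n$. In the Hoover--Keisler topology this converges to the model that reveals both at time $\frac12$. The expected signatures of the associated martingales need not converge, since they remember which coin came first.
\end{enumerate}
\end{example}

\subsection{Adapted Topologies and their Metrics}
The topology $\tau_1$ goes back to Aldous \cite{Aldous}, and the full sequence to Hoover and Keisler \cite{HK,Hoover}. For the time set $\{0,\dots,T\}$, Bartl, Beiglb\"ock and Pammer \cite{BBP} showed that the sequence becomes constant at $r=T$, and that $\tau_T$ is induced by the adapted Wasserstein distance $\AW$ when the metric on the state space is bounded. The continuous time theory is developed in \cite{BPSZ,BBPSZ}.

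On the signature side, \cite[Theorem 2]{BLO} treats compact subsets of a separable Banach space, and gives only a local statement otherwise. The closest later result is due to Pammer \cite{Pammer}, who obtained the global statement for the state space $\R^d$. The kernel and path development methods of \cite{HLLLS,TNL} metrize adapted topologies in discrete time under compact support. In continuous time, Chevyrev and Oberhauser \cite{CO} showed that their robust signature distance is strictly weaker than weak convergence, so a difficulty is present already for $r=0$. We are not aware of an earlier rate that bounds $\AW$ in terms of $d_r$.

\subsection{Contribution}
We strengthen the theorem of \cite{BLO} in three directions.
\begin{description}
\item[The sharp rate.] Consider $[0,1]^d$-valued processes indexed by $\{0,\dots,T\}$. Let $\cW_r$ be the Wasserstein distance between the laws of the rank $r$ prediction processes, and let $\log_r$ be the $r$-fold iterated logarithm. Theorem~\ref{thm:rate} shows that
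\[
\sup_{d_r(\bX,\bY)\le\eps}\cW_r(\bX,\bY)\asymp\big(\log_r\tfrac1\eps\big)^{-\frac1{d(T-r+1)}}\qquad(2\le r\le T),
\]
and it also gives the exact order for $r=0$ and $r=1$. Since $\cW_T$ is comparable to $\AW$, this determines how well $d_T$ controls the adapted Wasserstein distance.
\item[No compactness.] On every separable Banach space there is an explicit normalization for which $d_r$ induces $\tau_r$ globally, for all $r$. Theorem~\ref{thm:disc} derives this from a single condition at rank $0$, which is also necessary for a large class of normalizations.
\item[Continuous time.] Theorem~\ref{thm:cont} gives signature embeddings that induce the adapted topologies of all ranks on all c\`adl\`ag adapted processes. No moment, semimartingale or rough path assumption is made. This addresses the extension left open in \cite[Remark 1]{BLO}.
\end{description}

\begin{remark}
Several tools are borrowed. The maps $\Phi_r$ in discrete time are those of \cite{BLO}, and normalization by dilation is from \cite{CO}. Convergence determining algebras \cite{BK} are used for prediction processes in \cite{BPSZ}. Our dilation factors adapt the idea behind Kadec's renorming theorem. The rate for $r=0$ is essentially the moment matching argument of \cite{KV}. For $r\ge1$ we use the kernel of Newman and Shapiro \cite{NS}, multiscale Wasserstein bounds in the style of Dudley \cite{Dudley}, and entropy estimates for spaces of measures as in \cite{Kloeckner}. We prove the versions that we need.
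\end{remark}

\begin{remark}
The rates concern the classical signature on a cube in discrete time. We claim no rates in the other settings. In continuous time the embedding differs from the mesh limit of the discrete one, as Example~\ref{ex:fail} requires.
\end{remark}

\subsection{Outline and Notation}
\begin{itemize}
\item Section~\ref{sec:top} defines the topologies in discrete and continuous time.
\item Section~\ref{sec:sig} constructs the maps $\Phi_r$.
\item Section~\ref{sec:main} proves that they induce the adapted topologies.
\item Section~\ref{sec:rate} proves the sharp rates. It does not depend on Section~\ref{sec:main}.
\item Appendix~\ref{app:ex} verifies Example~\ref{ex:fail}. Appendices~\ref{app:sk} and~\ref{app:poly} prove two lemmas on c\`adl\`ag paths and on polynomials.
\end{itemize}

\begin{center}
\begin{tabular}{ll}\toprule
Symbol & Meaning\\\midrule
$V$, $U$ & a separable Banach space and a closed subset of it\\
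$\cP(E)$ & Borel probability measures on $E$, with the weak topology\\
$\mu(f)$ & the (Bochner) integral $\int f\,d\mu$\\
$\DD(M)$ & c\`adl\`ag paths $[0,1]\to M$\\
$\cS(U)$ & adapted processes with state space $U$\\
$\hat X^r$, $E_r$ & the rank $r$ prediction process and its path space\\
$\Sigma_r$, $\Phi_r$, $d_r$ & the signature on $E_r$, its expectation, the resulting distance\\
$W$, $|\cdot|$ & the $1$-Wasserstein distance; the $\ell^1$ norm on $\R^m$\\
$\exp_r$, $\log_r$ & the $r$-fold iterates of $\exp$ and $\log$\\\bottomrule
\end{tabular}
\end{center}

\section{The Adapted Topologies in Discrete and Continuous Time}\label{sec:top}
An element $\bX=(\Omega,(\cF_t)_{t\in I},\PP,X)$ of $\cS(U)$ is a filtered probability space carrying an adapted $U$-valued process. The $\sigma$-algebra $\cF_0$ need not be trivial. If $I=[0,1]$, we assume the usual conditions and c\`adl\`ag paths. We extend each $x\in\DD(M)$ to $[0,2]$ by $x_u=x_1$ for $u\ge1$. The \emph{Meyer--Zheng topology} is then the topology of convergence in Lebesgue measure on $[0,2]$.

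\subsection{Prediction Processes}
\begin{definition}
We consider three sequences of path spaces.
\begin{description}
\item[(Disc)] $I=\{0,\dots,T\}$, $E_0=U^I$ and $E_{r+1}=\cP(E_r)^I$.
\item[(HK)] $I=[0,1]$, $E_0=\DD(U)$ with Skorokhod's $J_1$ topology, and $E_{r+1}=\DD(\cP(E_r))$ with the Meyer--Zheng topology.
\item[(Sk)] As in (HK), but with the $J_1$ topology at every rank.
\end{description}
In each case put $\hat X^0=X$ and $\hat X^{r+1}_t=\PP(\hat X^r\in\cdot\,|\,\cF_t)$. The topology $\hat\tau_r$ on $\cS(U)$ is the initial topology of $\bX\mapsto\Law(\hat X^r)\in\cP(E_r)$.
\end{definition}

All $E_r$ are separable and metrizable. In continuous time we take the c\`adl\`ag versions of the prediction processes, which exist and are unique up to indistinguishability \cite{Aldous,BPSZ}. Setting (HK) is that of \cite{BPSZ,BBPSZ}, and (Sk) follows Aldous's choice of path topology.

We say that a family of continuous functions \emph{generates} the topology of $E$ if that topology is the initial one for the family. If $E$ is separable and metrizable, this holds if and only if there is a countable subfamily $(f_j)$ such that $f_j(x^n)\to f_j(x)$ for all $j$ implies $x^n\to x$. The following known fact \cite{BK} takes the place of tightness arguments.

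\begin{lemma}\label{lem:cd}
Let $E$ be separable and metrizable. If a unital algebra $\cA\subset C_b(E)$ generates the topology of $E$, then the maps $\mu\mapsto\mu(f)$, $f\in\cA$, generate the topology of $\cP(E)$.
\end{lemma}
\begin{proof}
A countable generating subfamily embeds $E$ into a product $Q$ of compact intervals. Let a net satisfy $\mu_i(f)\to\mu(f)$ for all $f\in\cA$. By Stone--Weierstrass, the image measures converge weakly on $Q$. Every open $G\subset E$ is the trace of an open subset of $Q$, so $\liminf_i\mu_i(G)\ge\mu(G)$. The portmanteau theorem gives $\mu_i\to\mu$.
\end{proof}

\subsection{Adapted Functionals}
In setting (Disc), adapted functionals are built from the variables $f(X)$, $f\in C_b(U^I)$, by applying bounded continuous functions of finitely many arguments and conditional expectations $\EE[\,\cdot\,|\cF_t]$. Let $\mathrm{AF}_r$ consist of those in which conditional expectations are nested at most $r$ deep. The \emph{adapted topology} $\tau_r$ is generated by the maps $\bX\mapsto\EE f(\bX)$, $f\in\mathrm{AF}_r$.

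It is stated in \cite{BLO} that $\tau_r$ and $\hat\tau_r$ can differ for non-compact $U$. They do not; compare \cite{BBP,BPSZ}.

\begin{proposition}\label{prop:equal}
In setting (Disc), $\tau_r=\hat\tau_r$ for all $r$.
\end{proposition}
\begin{proof}
For $g\in C_b(E_r)$ we have $\EE[g(\hat X^r)|\cF_t]=\hat X^{r+1}_t(g)$ and $g(\hat X^r)=\hat X^{r+1}_T(g)$. By induction, every element of $\mathrm{AF}_r$ is a bounded continuous function of $\hat X^r$. Thus $\tau_r\subset\hat\tau_r$.

Conversely, let $\cA_0=C_b(E_0)$, and let $\cA_{r+1}$ be the algebra generated by the maps $\mu\mapsto\mu_t(g)$ with $t\in I$ and $g\in\cA_r$. Evaluated at $\hat X^r$, the elements of $\cA_r$ belong to $\mathrm{AF}_r$. By Lemma~\ref{lem:cd} and induction, $\cA_r$ generates the topology of $E_r$. One more application of the lemma gives $\hat\tau_r\subset\tau_r$.
\end{proof}

\section{(Integrated) Signatures of Rank $r$}\label{sec:sig}
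\subsection{Recall: Tensors and Signatures}
For a separable Banach space $B$, let $\tilde B=\R e\oplus B$ with norm $(a^2+\|b\|^2)^{1/2}$. The vector $e$ represents time and $e^*$ denotes its coefficient. We extend $f\in B^*$ by $f(e)=0$. The completed powers $\tilde B^{\otimes m}$ carry permutation invariant norms such that
\[
\|v\otimes v'\|\le\|v\|\|v'\|,\qquad\|\ell\otimes\ell'\|\le\|\ell\|\|\ell'\|
\]
for tensors $v,v'$ and functionals $\ell,\ell'$ of any degrees. The projective, injective and Hilbert tensor norms all qualify.

Fix $q\in\{1,2\}$ and let $\bT(B)$ be the $\ell^q$-sum of the spaces $\tilde B^{\otimes m}$, $m\ge0$. The dilation $\dil_\lambda$ multiplies degree $m$ by $\lambda^m$. A \emph{coordinate} of a map $\phi$ into $\bT(B)$ is a function $\langle\ell,\phi(\cdot)\rangle$, where $\ell=\sum_m\ell_m$ is a finite sum of functionals $\ell_m\in(\tilde B^{\otimes m})^*$.

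The signature of $y\in B^{\{0,\dots,T\}}$ is the ordered product
\[
\Sig(y)=\prod_{t=0}^T\exp(e+y_t-y_{t-1})\in\bT(B),\qquad y_{-1}=0 .
\]
On bounded sets, $\Sig$ is bounded and Lipschitz, and its degree $m$ part has norm at most $C^m/m!$. It consists of the iterated integrals of a piecewise linear path, so it satisfies the shuffle identity: if $\ell_1,\dots,\ell_n$ are homogeneous of total degree $m$, then
\begin{equation}\label{eq:shuffle}
\prod_{i=1}^n\langle\ell_i,\Sig(y)\rangle=\langle\ell,\Sig(y)\rangle,
\end{equation}
where $\ell$ is a sum of at most $n^m$ permutations of $\ell_1\otimes\dots\otimes\ell_n$. This identity is preserved by dilations.

\begin{lemma}\label{lem:recover}
There are constants $c_{tk}$, depending only on $T$, such that for all $f\in B^*$
\[
f(y_t)=\sum_{k=0}^Tc_{tk}\big\langle(e^*)^{\otimes k}\otimes f,\Sig(y)\big\rangle .
\]
\end{lemma}
\begin{proof}
The $k$-th bracket equals $\sum_s\frac{(s+1)^{k+1}-s^{k+1}}{(k+1)!}f(y_s-y_{s-1})$. The coefficient is a polynomial in $s$ of degree exactly $k$. Hence the linear system for $k=0,\dots,T$ is invertible.
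\end{proof}

\subsection{The Integrated Signature}
In continuous time we use the values of a path as the velocity of a Lipschitz path.

\begin{definition}
The integrated signature $\ISig(y)\in\bT(B)$ of $y\in\DD(B)$ vanishes in odd degrees, and its component of degree $2n$ is
\[
\int_{0<u_1<\dots<u_n<2}(e+y_{u_1})^{\otimes2}\otimes\dots\otimes(e+y_{u_n})^{\otimes2}\,du_1\cdots du_n .
\]
\end{definition}

If $\sup_u\|e+y_u\|\le R$, this component has norm at most $(2R^2)^n/n!$. On such paths it is Lipschitz for the $L^1[0,2]$ norm, with constant $2R(2R^2)^{n-1}/(n-1)!$. Splitting a product of simplices into simplices gives the shuffle identity for $\ISig$, with pairs of tensor factors as letters.

To detect the $J_1$ topology we use a variant of Skorokhod's modulus. With all times in $[0,1]$, put
\begin{align*}
w_k(y)={}&\sup_{s\le t\le u}\big[\|y_t-y_s\|\wedge\|y_u-y_t\|-k(u-s)\big]\\
&+\sup_{s\le t}\big[\|y_t-y_s\|-kt\big]+\sup_{s\le t<1}\big[\|y_t-y_s\|-k(1-s)\big].
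\end{align*}
Then $0\le w_k(y)\le6\|y\|_\infty$. Define
\[
\ISig^{\circ}(y)=\dil_{\lambda(y)}\ISig(y),\qquad\lambda(y)=\Big(1+\sum_{k\ge1}2^{-k}w_k(y)\Big)^{-1}.
\]

\begin{lemma}\label{lem:sk}
Each $w_k$ is $J_1$-continuous and Meyer--Zheng lower semicontinuous. If $y^n\to y$ in the Meyer--Zheng topology and $w_k(y^n)\to w_k(y)$ for all $k$, then $y^n\to y$ in $J_1$.
\end{lemma}
The proof is in Appendix~\ref{app:sk}.

\subsection{Expected Signatures of Higher Rank}
For a separable Banach space $Y$, fix a dense sequence $(a_k)_{k\ge1}$ with $a_1=0$ and set
\[
\kappa_Y(y)=\Big(1+\sum_{k\ge1}2^{-k}\frac{\|y-a_k\|}{1+\|a_k\|}\Big)^{-1}.
\]
This function is positive and continuous, and $\kappa_Y(y)(1+\|y\|)\le2$.

\begin{definition}
We define maps $\Sigma_r$ on $E_r$ recursively. For $\mu\in E_{r+1}$, let $\bar\mu$ be the path $t\mapsto\mu_t(\Sigma_r)$.
\begin{description}
\item[(Disc)] $\Sigma_0(x)=\dil_{\lambda_0(x)}\Sig(x)$ and $\Sigma_{r+1}(\mu)=\dil_{\lambda_{r+1}(\mu)}\Sig(\bar\mu)$. Here the $\lambda_r:E_r\to(0,\infty)$ are any continuous functions that make the $\Sigma_r$ bounded.
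\item[(HK)] $\Sigma_0(x)=\ISig^\circ(\iota_0\circ x)$, where $\iota_0(v)=\kappa_V(v)(1,v)\in\R\oplus V$, and $\Sigma_{r+1}(\mu)=\ISig(\bar\mu)$.
\item[(Sk)] $\Sigma_0$ is as in (HK), and $\Sigma_{r+1}(\mu)=\ISig^\circ(\bar\mu)$.
\end{description}
In all cases $\Phi_r(\bX)=\EE[\Sigma_r(\hat X^r)]$ and $d_r(\bX,\bY)=\|\Phi_r(\bX)-\Phi_r(\bY)\|$.
\end{definition}

The induction in Section~\ref{sec:main} confirms that all $\Sigma_r$ are bounded and continuous. For $\mu=\hat X^{r+1}$, the path $\bar\mu$ is the martingale $\EE[\Sigma_r(\hat X^r)|\cF_t]$. In setting (Disc) the definition includes the robust signatures of \cite{BLO}. One may always take $\lambda_r=1$ for $r\ge1$, and also $\lambda_0=1$ if $U$ is bounded.

\section{The Adapted Topology without Compactness}\label{sec:main}
In discrete time, everything depends on one condition at rank $0$:
\begin{equation}\tag{K}\label{K}
\text{the coordinates of $\Sigma_0$ generate the topology of $U^I$.}
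\end{equation}

\begin{theorem}\label{thm:disc}
Consider setting (Disc), with $U$ any closed subset of a separable Banach space $V$.
\begin{enumerate}
\item Under \eqref{K}, for every $r\ge0$ the topologies $\tau_r$ and $\hat\tau_r$ coincide with the topology of $d_r$. They also coincide with the initial topology of $\Phi_r$, for the norm topology and for the weak topology of the target.
\item Condition \eqref{K} always holds for $\lambda_0=\kappa_{V^I}$. It holds for every $\lambda_0$ if $U$ is compact or $\dim V<\infty$.
\item Suppose that $q=2$ or that $\lambda_0(x)(1+\|x\|)$ is bounded. If \eqref{K} fails, then $d_0$ does not induce $\tau_0$.
\end{enumerate}
\end{theorem}

The two special cases in item 2 recover the results of \cite{BLO} and \cite{Pammer}.

\begin{theorem}\label{thm:cont}
Consider setting (HK) or (Sk), with $U$ any closed subset of a separable Banach space. For every $r\ge0$, the topology $\hat\tau_r$ coincides with the topology of $d_r$. It also coincides with the initial topology of $\Phi_r$, for the norm topology and for the weak topology of the target.
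\end{theorem}

The Hoover--Keisler topology of \cite{BPSZ} is given by the joint law of all $\hat X^r$ in setting (HK). Since $\hat X^{r+1}_1=\delta_{\hat X^r}$, it is the supremum of the $\hat\tau_r$. This yields the following.

\begin{corollary}
In setting (HK), the semi-metric $\sum_r2^{-r}(d_r\wedge1)$ induces the Hoover--Keisler topology on $\cS(U)$.
\end{corollary}

We prove both theorems by one induction, which alternates between measures and paths.

\subsection{Weak Embeddings and Moment Maps}
\begin{definition}
Let $M$ and $E$ be separable and metrizable. A bounded continuous map $\iota:M\to B$ is a \emph{weak embedding} if the functions $f\circ\iota$, $f\in B^*$, generate the topology of $M$. A bounded continuous map $\phi:E\to\bT(B)$ is a \emph{moment map} if its coordinates form a unital algebra that generates the topology of $E$.
\end{definition}
A weak embedding is a homeomorphism onto its image for both the norm topology and the weak topology.

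\begin{proposition}\label{prop:meas}
If $\phi$ is a moment map on $E$, then $\mu\mapsto\mu(\phi)$ is a weak embedding of $\cP(E)$.
\end{proposition}
\begin{proof}
Norm continuity follows from Skorokhod's representation theorem and dominated convergence. The rest is Lemma~\ref{lem:cd}.
\end{proof}

We shall twice use the following observation on non-negative numbers:
\begin{equation}\label{eq:fatou}
\liminf_ng_k^n\ge g_k\ \ \forall k\quad\text{and}\quad\sum_kg^n_k\to\sum_kg_k<\infty\qquad\Longrightarrow\qquad g^n_k\to g_k\ \ \forall k .
\end{equation}
It follows from Fatou's lemma, applied to the sum with one index removed.

\begin{lemma}\label{lem:kadec}
The function $\kappa_Y$ and the elements of $Y^*$ generate the norm topology of $Y$.
\end{lemma}
\begin{proof}
Take a countable norming family $(f_j)$ in $Y^*$. Suppose that $f_j(y^n)\to f_j(y)$ for all $j$ and that $\kappa_Y(y^n)\to\kappa_Y(y)$. Then $\liminf_n\|y^n-a_k\|\ge\|y-a_k\|$, so \eqref{eq:fatou} gives $\|y^n-a_k\|\to\|y-a_k\|$. Therefore $\limsup_n\|y^n-y\|\le2\inf_k\|y-a_k\|=0$.
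\end{proof}

\begin{proposition}\label{prop:path}
Let $\iota:M\to B$ be a weak embedding. The following are moment maps:
\begin{enumerate}
\item $x\mapsto\dil_{\lambda(x)}\Sig(\iota\circ x)$ on $M^{\{0,\dots,T\}}$, for any continuous $\lambda>0$ that makes it bounded;
\item $x\mapsto\ISig(\iota\circ x)$ on $\DD(M)$ with the Meyer--Zheng topology;
\item $x\mapsto\ISig^\circ(\iota\circ x)$ on $\DD(M)$ with the $J_1$ topology.
\end{enumerate}
\end{proposition}
\begin{proof}
Boundedness, continuity and the algebra property follow from Section~\ref{sec:sig}. It remains to show that the coordinates generate the topology.

(1) The coordinate given by $e^*$ is $(T+1)\lambda$. Hence $\lambda$ is continuous for the topology generated by the coordinates, and so are the coordinates of the undilated signature. By Lemma~\ref{lem:recover}, so are the functions $f(\iota(x_t))$. These generate the product topology.

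(2) Choose countably many $f_j\in B^*$ such that the $f_j\circ\iota$ generate the topology of $M$. Write $y=\iota\circ x$. The functionals $(e^*)^{\otimes(2k+1)}\otimes f_j$ and $f_j\otimes f_j$ give the coordinates
\[
\int_0^2\frac{u^k}{k!}f_j(y_u)\,du\qquad\text{and}\qquad\int_0^2f_j(y_u)^2\,du .
\]
Suppose their values at $x^n$ converge to their values at $x$. The first family shows that the bounded sequence $f_j\circ y^n$ converges weakly in $L^2[0,2]$ to $f_j\circ y$. The second shows that the norms converge, so the convergence is strong. Every subsequence thus has a further one along which $f_j(y^n_u)\to f_j(y_u)$ for all $j$ and almost every $u$. Along it, $x^n_u\to x_u$ almost everywhere. Hence $x^n\to x$ in measure.

(3) Use the same functionals together with $e^*\otimes e^*$, whose coordinate is $2\lambda(y)^2$. Their convergence gives $\lambda(y^n)\to\lambda(y)$. We can then undo the dilation, and (2) gives $x^n\to x$ and $y^n\to y$ in measure. Lower semicontinuity and \eqref{eq:fatou} give $w_k(y^n)\to w_k(y)$ for all $k$. By Lemma~\ref{lem:sk}, $y^n\to y$ in $J_1$. Composition with the continuous map $\iota^{-1}:\iota(M)\to M$ preserves $J_1$ convergence, so $x^n\to x$ in $J_1$.
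\end{proof}

\subsection{Embedding the Adapted Topologies}
\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By Lemma~\ref{lem:kadec}, $\iota_0$ is a weak embedding of $U$. By Proposition~\ref{prop:path}, $\Sigma_0$ is a moment map. If $\Sigma_r$ is a moment map, then $\mu\mapsto\mu(\Sigma_r)$ is a weak embedding of $\cP(E_r)$ by Proposition~\ref{prop:meas}. Proposition~\ref{prop:path} then shows that $\Sigma_{r+1}$ is a moment map. So, for every $r$, $\Phi_r$ is the composition of $\bX\mapsto\Law(\hat X^r)$ with a weak embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
(1) Condition \eqref{K} says that $\Sigma_0$ is a moment map. Apply the same induction and Proposition~\ref{prop:equal}.

(2) As in the proof of Proposition~\ref{prop:path}(1), the topology generated by the coordinates makes $\lambda_0$ and all maps $x\mapsto f(x_t)$, $f\in V^*$, continuous. This suffices if $\dim V<\infty$. It suffices for compact $U$, because a coarser Hausdorff topology on a compact space equals the given one. For $\lambda_0=\kappa_{V^I}$ it suffices by Lemma~\ref{lem:kadec}, and $\Sigma_0$ is bounded because $\lambda_0(x)(1+\|x\|)\le2$.

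(3) Every function $\langle\ell,\Sigma_0\rangle$ with $\ell\in\bT(V)^*$ is a uniform limit of coordinates. Indeed, for $q=2$ the finite sums are dense in the dual. Under the other hypothesis, the degree $m$ part of $\Sigma_0$ is uniformly bounded by $C^m/m!$.

If \eqref{K} fails, there are therefore a closed set $F\subset U^I$ and a point $x\notin F$ such that $\Sigma_0(x)$ lies in the weak closure of $\Sigma_0(F)$. By Mazur's theorem, there are finitely supported probability measures $\mu_n$ on $F$ with $\mu_n(\Sigma_0)\to\Sigma_0(x)$ in norm. They do not converge weakly to $\delta_x$.
\end{proof}

\begin{remark}
Aldous uses the $J_1$ topology for the pair $(X_t,\hat X^1_t)$. The map $(v,\mu)\mapsto(\iota_0(v),\mu(\Sigma_0))$ is a weak embedding, so Propositions~\ref{prop:meas} and~\ref{prop:path} cover this version too.
\end{remark}

\section{The Sharp Modulus of Continuity}\label{sec:rate}
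We now work in setting (Disc) with $T\ge1$, $U=[0,1]^d\subset V=\R^d$ and $\lambda_r=1$ for all $r$. Constants $c,C>0$ may change from line to line. They depend only on $d$, $T$, $r$ and the norm of $V$. Metrize the spaces $E_r$ by
\[
\rho_0(x,y)=|x-y|,\qquad\rho_{r+1}(\mu,\nu)=\sum_tW(\mu_t,\nu_t),
\]
where $W$ is taken with respect to $\rho_r$. Put
\[
\cW_r(\bX,\bY)=W(\Law\hat X^r,\Law\hat Y^r),\qquad\omega_r(\eps)=\sup\{\cW_r(\bX,\bY):d_r(\bX,\bY)\le\eps\}.
\]
The distance $\cW_r$ induces $\tau_r$. By induction $\Sigma_r$ is Lipschitz, so $d_r\le C\cW_r$. Our main result gives the optimal bound in the other direction. Recall that the ranks $0\le r\le T$ exhaust the topologies $\tau_r$.

\begin{theorem}\label{thm:rate}
As $\eps\to0$,
\[
\omega_r(\eps)\asymp
\begin{cases}
\dfrac{\log\log(1/\eps)}{\log(1/\eps)},&r=0,\\[3mm]
\Big(\dfrac{\log\log(1/\eps)}{\log(1/\eps)}\Big)^{\frac1{dT+1}},&r=1,\\[3mm]
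\big(\log_r(1/\eps)\big)^{-\frac1{d(T-r+1)}},&2\le r\le T .
\end{cases}
\]
\end{theorem}

Let $\AW(\bX,\bY)$ be the infimum of $\EE|X-Y|$ over bicausal couplings. These are the couplings under which, for all $t$, $\cF^\bX_T$ and $\cF^\bY_t$ are conditionally independent given $\cF^\bX_t$, and likewise with $\bX$ and $\bY$ exchanged.

\begin{corollary}\label{cor:aw}
We have $c\,\cW_T\le\AW\le C\,\cW_T$. In particular, for $T\ge2$,
\[
\sup\{\AW(\bX,\bY):d_T(\bX,\bY)\le\eps\}\asymp\big(\log_T(1/\eps)\big)^{-1/d}.
\]
\end{corollary}

For the upper bounds we approximate Lipschitz functions by signature coordinates of controlled norm. For the lower bounds we count dimensions. Throughout, $D_r=d(T-r+1)$.

\subsection{Coordinates of Controlled Norm}
Adaptedness restricts the values of prediction processes. Define compact sets by $M_{0,t}=U$ and
\[
M_{k+1,t}=\Big\{\delta_z\otimes\nu:\ z\in\prod_{s\le t}M_{k,s},\ \nu\in\cP\Big(\prod_{s>t}M_{k,s}\Big)\Big\},\qquad Z_k=\prod_tM_{k,t}\subset E_k .
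\]
By induction, $\hat X^k\in Z_k$ almost surely. For a coordinate $F$ of $\Sigma_r$ let
\[
[F]_r=\inf\Big\{\sum_m\|\ell_m\|:F=\langle\ell,\Sigma_r\rangle\Big\}.
\]
Suppose that every $1$-Lipschitz $f$ on $E_r$ with $|f|\le\diam E_r$ is, on $Z_r$, within $\eta$ of a coordinate $F$ with $[F]_r\le A$. Then Kantorovich duality gives
\begin{equation}\label{eq:dual}
\cW_r\le2\eta+A\,d_r .
\end{equation}
Lemma~\ref{lem:recover} and \eqref{eq:shuffle} show that, for coordinates $F_1,\dots,F_n$ of $\Sigma_{r-1}$,
\begin{equation}\label{eq:prod}
\Big[\mu\mapsto\prod_{i=1}^n\mu_{t_i}(F_i)\Big]_r\le(2n)^{Cn}\prod_{i=1}^n[F_i]_{r-1}.
\end{equation}
Indeed, the product expands into $(T+1)^n$ shuffles of total degree at most $(T+1)n$. In the same way, a monomial of degree $n$ on $E_0$ has $[\,\cdot\,]_0\le(2n)^{Cn}$.

Let $\Delta_m=\{v\in[0,\infty)^m:|v|\le1\}$. The next lemma is proved in Appendix~\ref{app:poly}.

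\begin{lemma}\label{lem:poly}
Let $m,k\ge1$.
\begin{enumerate}
\item There is a Markov kernel on $\Delta_m$ of the form $Q_{m,k}(v,\cdot)=\sum_{|\alpha|\le2k}v^\alpha Q_\alpha$, with finite signed measures $Q_\alpha$, such that $\int|u-v|\,Q_{m,k}(v,du)\le Cm/k$. The constant is absolute.
\item If a polynomial of degree at most $k$ is bounded by $1$ on $[0,1/m]^m$, the absolute values of its coefficients sum to at most $(6m)^{2k}$.
\end{enumerate}
\end{lemma}

By item 2, a polynomial $P$ of degree at most $k$ on $E_0$ with $|P|\le1$ satisfies
\begin{equation}\label{eq:pol}
[P]_0\le(2k)^{Ck}.
\end{equation}
Now apply $Q_{1,k}$ to each coordinate of $x\in[0,1]^D$, where $D\le D_0$, and round the result to the grid $G_k=\{0,\frac1k,\dots,1\}^D$. The probabilities $p^k_a(x)$ of the outcomes $a\in G_k$ are polynomials of degree at most $2Dk$. On the cube they satisfy
\begin{equation}\label{eq:jackson}
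p^k_a\ge0,\qquad\sum_ap^k_a=1,\qquad\sum_ap^k_a(x)|x-a|\le C/k .
\end{equation}

\subsection{Upper Bounds for Ranks Zero and One}
For $r=0$ take $F=\sum_af(a)p^n_a$. Then \eqref{eq:dual}, \eqref{eq:pol} and \eqref{eq:jackson} give
\[
\cW_0\le C/n+(2n)^{Cn}d_0 .
\]
Let $d_0\le\eps$ and let $n$ be a small multiple of $\log(1/\eps)/\log\log(1/\eps)$. The last term is then at most $\sqrt\eps$, which proves the upper bound for $r=0$.

For $r=1$ we describe a measure by one vector of polynomial moments per scale.

\begin{lemma}\label{lem:multi}
Let $1\le D\le D_0$. For each $l\ge0$ there is a polynomial map $h_l:[0,1]^D\to\Delta_{m_l}$ of degree at most $C2^l$, with $m_l\le C2^{lD}$, such that for all $L\ge0$ and $\nu,\nu'\in\cP([0,1]^D)$,
\[
W(\nu,\nu')\le C2^{-L}+C_0\sum_{l=0}^L2^{-l}|\nu(h_l)-\nu'(h_l)| .
\]
Here $C_0$ depends only on $D$.
\end{lemma}
\begin{proof}
Write $p_{l,a}=p^{2^l}_a$. At level $-1$ use the single grid point $0$, with $p_{-1,0}=1$. For grid points $a$ of level $l$ and $b$ of level $l-1$, fix a lattice path $\gamma_{ba}$ from $b$ to $a$ in $G_{2^l}$ with $2^l|a-b|$ edges. For each oriented edge $\sigma=(\sigma^-,\sigma^+)$ of this grid put
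\[
h_{l,\sigma}=C_0^{-1}\sum_{a,b}p_{l,a}\,p_{l-1,b}\,1_{\{\sigma\in\gamma_{ba}\}}\ge0 .
\]
By \eqref{eq:jackson}, $\sum_\sigma h_{l,\sigma}\le1$ if $C_0$ is large enough.

Let $g$ be $1$-Lipschitz and set $g_l=\sum_ag(a)p_{l,a}$. Then $g_{-1}$ is constant, $|g-g_L|\le C2^{-L}$, and
\[
g_l-g_{l-1}=C_0\sum_\sigma\big(g(\sigma^+)-g(\sigma^-)\big)h_{l,\sigma},\qquad|g(\sigma^+)-g(\sigma^-)|\le2^{-l}.
\]
Sum over $l$ and integrate against $\nu-\nu'$.
\end{proof}

\begin{proof}[Proof of the upper bound for $r=1$]
Let $D=dT$ and $n=2^L$. For $\mu\in Z_1$ and each $t$, consider the marginal of $\mu_t$ on $(x_{t+1},\dots,x_T)$ and its marginals on the scalar entries of $(x_0,\dots,x_t)$. This gives a list of boundedly many measures $\nu_j(\mu)$, which we place on $[0,1]^D$ by padding with zeros. The scalar marginals are Dirac measures, so on $Z_1$
\[
\rho_1(\mu,\mu')\le\sum_jW(\nu_j(\mu),\nu_j(\mu')).
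\]
Let $v(\mu)\in\prod_j\prod_{l\le L}\Delta_{m_l}$ have blocks $v_{jl}(\mu)=\nu_j(\mu)(h_l)$. Given $f$ as in \eqref{eq:dual}, define on this product of simplices
\[
\tilde f(u)=\inf_{\mu'\in Z_1}\Big\{f(\mu')+C_0\sum_{j,l}2^{-l}|u_{jl}-v_{jl}(\mu')|\Big\}.
\]
This function is bounded by $C$ and is $C_02^{-l}$-Lipschitz in the block $u_{jl}$. By Lemma~\ref{lem:multi}, $|\tilde f\circ v-f|\le C/n$ on $Z_1$.

Apply the kernel $Q_{m_l,k_l}$ to $\tilde f$ in each block $u_{jl}$, where
\[
k_l=\big\lceil2^{lD+3(L-l)/2}\big\rceil .
\]
The result is a polynomial $P$ of degree at most $2k_l$ in $u_{jl}$. On the product of simplices, $|P|\le C$ and
\[
|P-\tilde f|\le C\sum_l2^{-l}\frac{m_l}{k_l}\le\frac Cn\sum_l2^{-(L-l)/2}\le\frac Cn .
\]
It remains to estimate $[P\circ v]_1$. Since $D\ge1$,
\begin{equation}\label{eq:deg}
\sum_l2^lk_l\le2n^{D+1}\sum_l2^{-(L-l)(D-1/2)}\le Cn^{D+1}.
\end{equation}
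So $P$ has degree at most $Cn^{D+1}$, in $m\le Cn^D$ variables. The product of simplices contains $[0,1/m]^m$. By Lemma~\ref{lem:poly}, the coefficients of $P$ have absolute sum at most $(2n)^{Cn^{D+1}}$.

Each entry of $v_{jl}(\mu)$ has the form $\mu_t(H)$, with $[H]_0\le(2n)^{C2^l}$ by \eqref{eq:pol}. By \eqref{eq:prod} and \eqref{eq:deg}, every monomial of $P$, composed with $v$, has $[\,\cdot\,]_1\le(2n)^{Cn^{D+1}}$. Hence \eqref{eq:dual} gives
\[
\cW_1\le C/n+(2n)^{Cn^{D+1}}d_1 .
\]
Choose $n$ so that $n^{D+1}$ is comparable to a small multiple of $\log(1/\eps)/\log\log(1/\eps)$.
\end{proof}

\subsection{Upper Bounds for Higher Rank}
For $0<\eta\le1$, let $N(K,\eta)$ be the least number of sets of diameter at most $\eta$ that cover $K$. Let $K$ be compact with $\diam K\le C$. A Borel partition $(A_i)$ of $K$ into $N=N(K,\eta)$ such sets gives $W(\mu,\nu)\le\eta+C\sum_i|\mu(A_i)-\nu(A_i)|$. Moreover, $N(\Delta_m,\eta)\le(C/\eta)^m$ by volume comparison. Consequently
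\begin{equation}\label{eq:emp}
N(\cP(K),C\eta)\le(C/\eta)^N,\qquad\EE\,W(\mu,\mu^{(n)})\le\eta+C\sqrt{N/n},
\end{equation}
where $\mu^{(n)}$ is the empirical measure of $n$ independent samples from $\mu\in\cP(K)$.

\begin{lemma}\label{lem:cover}
For $1\le k\le T$ and $t\in I$,
\[
N(M_{k,t},\eta)\le\exp_k\big(C\eta^{-d\max(T-t-k+1,\,1)}\big).
\]
Hence, for $1\le j\le T$ and $\mu\in Z_j$, each $\mu_t$ is carried by a compact subset $K$ of $Z_{j-1}$ with $N(K,\eta)\le\exp_{j-1}(C\eta^{-D_j})$.
\end{lemma}
\begin{proof}
In Lemma~\ref{lem:multi}, cover $\Delta_{m_l}$ by $(C4^{L-l})^{m_l}$ sets of diameter $4^{l-L}$. This covers $\cP([0,1]^D)$ by at most $\exp(C2^{LD})$ sets of diameter $C2^{-L}$. Taking $D=d(T-t)$ proves the case $k=1$, since the Dirac factor contributes only a power of $1/\eta$.

Now pass from $k$ to $k+1$. The factor $z$ in the definition of $M_{k+1,t}$ contributes at most $\exp_k(C\eta^{-dT})\le\exp_{k+1}(C'\eta^{-d})$. The product $\prod_{s>t}M_{k,s}$ has covering number at most $\exp_k(C\eta^{-d\max(T-t-k,1)})$, so \eqref{eq:emp} gives the required bound for the factor $\nu$.

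For the last assertion take $K=\{z\}\times\prod_{s>t}M_{j-1,s}$, and note that only indices $s\ge1$ occur.
\end{proof}

\begin{proof}[Proof of the upper bound for $2\le r\le T$]
Fix $\eta$. For $j=0,\dots,r$ we construct finitely many points $z_a\in E_j$ and non-negative coordinates $p_a$ of $\Sigma_j$ such that
\[
\sum_ap_a=1,\qquad\sum_ap_a(z)\rho_j(z,z_a)\le C\eta\ \text{ for }z\in Z_j,\qquad\sum_a[p_a]_j\le A_j .
\]
For $j=0$, \eqref{eq:pol} and \eqref{eq:jackson} give such a family with $\log A_0=C\eta^{-2}$.

Suppose the family of rank $j-1$ is given. Put $n=n_j=\lceil\eta^{-2}\exp_{j-1}(C\eta^{-D_j})\rceil$, with $C$ from Lemma~\ref{lem:cover}. For an array of labels $\mathbf a=(a_{ti})_{t\in I,\,i\le n}$ define
\[
p_{\mathbf a}(\mu)=\prod_{t,i}\mu_t(p_{a_{ti}}),\qquad z_{\mathbf a}=\Big(\frac1n\sum_i\delta_{z_{a_{ti}}}\Big)_{t\in I}.
\]
The number $p_{\mathbf a}(\mu)$ is the probability of $\mathbf a$ in the following experiment: draw independent points $\xi_{ti}\sim\mu_t$, and label each independently by $a$ with probability $p_a(\xi_{ti})$. Let $\mu\in Z_j$. By \eqref{eq:emp} and Lemma~\ref{lem:cover}, replacing $\mu_t$ by the empirical measure of the $\xi_{ti}$ costs at most $C\eta$ in expectation. Replacing each $\xi_{ti}\in Z_{j-1}$ by $z_{a_{ti}}$ costs at most $C\eta$ more. So the new family has the first two properties.

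By \eqref{eq:prod} we may take $\log A_j=Cn_j(\log(2n_j)+\log A_{j-1})$. Therefore
\[
\log A_r\le C\eta^{-2}\prod_{j=1}^rn_j^2\le\exp_{r-1}(C\eta^{-D_r}).
\]
The last step uses $r\ge2$, so that powers of $1/\eta$ and lower towers are absorbed by enlarging $C$. Taking $F=\sum_af(z_a)p_a$ in \eqref{eq:dual} gives
\[
\cW_r\le C\eta+\exp_r(C\eta^{-D_r})\,d_r .
\]
Choose $\eta$ so that the factor in front of $d_r$ equals $\eps^{-1/2}$.
\end{proof}

\subsection{Lower Bounds}
Fix $0\le r\le T$ and write $D=D_r$. Let $K_0=[0,1]^D$ and $K_{j+1}=\cP(K_j)$, with the metric $W$. To $\pi\in\cP(K_r)$ we attach a process $\bX^\pi$. Draw $\xi_0\sim\pi$. For $j<r$, given $\xi_0,\dots,\xi_j$, draw $\xi_{j+1}\sim\xi_j$. Then set
\[
\cF_t=\sigma(\xi_j:j\le t\wedge r),\qquad X_t=0\text{ for }t<r,\qquad(X_r,\dots,X_T)=\xi_r .
\]
Define $1$-Lipschitz maps $g_j:E_j\to K_j$ by $g_0(x)=(x_r,\dots,x_T)$ and $g_j(\mu)=(g_{j-1})_\#\mu_{r-j}$. By induction $g_j(\hat X^j)=\xi_{r-j}$. Hence
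\begin{equation}\label{eq:low}
\cW_r(\bX^\pi,\bX^{\pi'})\ge W(\pi,\pi').
\end{equation}
Put $\phi(\xi)=\Phi_r(\bX^{\delta_\xi})$ for $\xi\in K_r$. Since $\xi_0$ is $\cF_0$-measurable, $\Phi_r(\bX^\pi)=\pi(\phi)$ for finitely supported $\pi$.

\begin{lemma}\label{lem:radon}
Let $\Xi\subset K_r$ be a finite $\eta$-separated set. If $\phi(\Xi)$ lies within $\eps$ of a linear subspace of dimension at most $\#\Xi-2$, then $\omega_r(2\eps)\ge\eta$.
\end{lemma}
\begin{proof}
The approximating vectors satisfy a non-trivial affine relation. Its normalized positive and negative parts are probability measures $\pi,\pi'$ on $\Xi$ with disjoint supports and $\|\pi(\phi)-\pi'(\phi)\|\le2\eps$. As $W(\pi,\pi')\ge\eta$, the claim follows from \eqref{eq:low}.
\end{proof}

\begin{lemma}\label{lem:pack}
For small $\eta$, the space $K_r$ contains an $\eta$-separated set with at least $\exp_r(c\eta^{-D})$ points.
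\end{lemma}
\begin{proof}
For $K_0$ use a grid. Suppose $K_j$ contains $2n$ points $z_{i,0},z_{i,1}$, $i\le n$, that are $\eta$-separated. By Hoeffding's inequality and a greedy choice, there are at least $e^{n/8}$ words $\sigma\in\{0,1\}^n$ at mutual Hamming distance at least $n/4$. The corresponding measures $\frac1n\sum_i\delta_{z_{i,\sigma_i}}$ are $\eta/4$-separated in $K_{j+1}$. Iterate $r$ times.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rate}]
\emph{Rank $0$.} Expand $\Sig(x)=\sum_\alpha s_\alpha x^\alpha$ in the scalar entries of $x$. Comparing the product of exponentials with the series of $\exp((T+1)(1+Cz))$ gives
\begin{equation}\label{eq:taylor}
\sum_{|\alpha|=j}\|s_\alpha\|\le C^{j+1}/j! .
\end{equation}
So on the diagonal of the cube, $\phi=\Sig$ stays within $C^n/n!$ of a space of dimension at most $n+1$. Lemma~\ref{lem:radon}, with $n+3$ equally spaced points, gives $\omega_0(2C^n/n!)\ge c/n$. This is the claim.

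\emph{Rank $r\ge2$.} We show that, for all $k\ge1$ and $j\le r$, the set $\Sigma_j(E_j)$ lies within $Ce^{-k}$ of a subspace $Y_j$ with $\dim Y_j\le\exp(Ck^{j+1})$. For $j=0$, truncate $\Sig$ at degree $k$. For $\mu\in E_{j+1}$, each $\bar\mu_t$ is within $Ce^{-k}$ of $Y_j$ by convexity. Replace it by a nearest point of $Y_j$, and truncate the signature of the new path at degree $k$. Each step costs at most $Ce^{-k}$. The result lies in $\bigoplus_{m\le k}(\R e\oplus Y_j)^{\otimes m}$, which has dimension at most $(2+\dim Y_j)^k$. This completes the induction.

By convexity, $\phi(K_r)$ is also within $Ce^{-k}$ of $Y_r$. Define $\eta$ by $\exp_r(c\eta^{-D})=\exp(Ck^{r+1})+2$. Since $r\ge2$, we have $\eta^{-D}\asymp\log_{r-1}k$ for large $k$. Lemmas~\ref{lem:radon} and~\ref{lem:pack} give $\omega_r(Ce^{-k})\ge c(\log_{r-1}k)^{-1/D}$.

\emph{Rank $1$.} Here a finer count is needed. Identify $x\in K_0=[0,1]^{dT}$ with the path $(0,x)$. For $\nu\in K_1$,
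\[
\phi(\nu)=\int\Sig\big(\nu(\Sig),\Sig(x),\dots,\Sig(x)\big)\,\nu(dx).
\]
The integrand is a power series $\sum_{\mathfrak m}c_{\mathfrak m}\mathfrak m$ in the variables $x_1,\dots,x_D$ and $m_\alpha=\nu(x^\alpha)$, $\alpha\ne0$. All these variables take values in $[0,1]$, and the coefficients do not depend on $\nu$. Give $x_i$ the weight $1$ and $m_\alpha$ the weight $\theta_{|\alpha|}$, where $\theta_j=\frac12j\log(1+j)$. The weight $\theta(\mathfrak m)$ of a monomial is the sum of the weights of its factors.

The norm $\sum_{\mathfrak m}\|c_{\mathfrak m}\|e^{\theta(\mathfrak m)}$ on such series is submultiplicative for tensor products. By \eqref{eq:taylor} it is finite for $\Sig(x)$ and for $\nu(\Sig)$, because $\sum_jC^j(1+j)^{j/2}/j!<\infty$. Summing the exponential series shows that it is finite for the integrand. Hence $\phi(K_1)$ lies within $Ce^{-R}$ of the span of the $c_{\mathfrak m}$ with $\theta(\mathfrak m)\le R$.

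For every $s>0$, the number of these monomials is at most
\[
(R+1)^De^{sR}\prod_{\alpha\ne0}\big(1-e^{-s\theta_{|\alpha|}}\big)^{-1}.
\]
Take $s=1/\theta_n$ and $R=n^D\theta_n$. By monotonicity and concavity of the logarithm, $s\theta_j\ge\min(j/n,(j/n)^2)$. The function $\psi(u)=-\log(1-e^{-\min(u,u^2)})$ is decreasing, has a logarithmic singularity at $0$, and decays exponentially. So the logarithm of the product is at most
\[
C\sum_{j\ge1}j^{D-1}\psi(j/n)\le Cn^D\int_0^\infty(1+u)^{D-1}\psi(u)\,du\le Cn^D .
\]
The span therefore has dimension at most $\exp(Cn^D)$. Lemmas~\ref{lem:radon} and~\ref{lem:pack}, with $\eta$ a small multiple of $1/n$, give
\[
\omega_1\big(C\exp(-\tfrac12n^{D+1}\log n)\big)\ge c/n .
\]
This is the claim for $r=1$, and it completes the proof of Theorem~\ref{thm:rate}.
\end{proof}

\subsection{The Adapted Wasserstein Distance}
\begin{proof}[Proof of Corollary~\ref{cor:aw}]
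Under a bicausal coupling, the conditional law of $(\hat X^k,\hat Y^k)$ given $\cF^\bX_t\otimes\cF^\bY_t$ is a coupling of $\hat X^{k+1}_t$ and $\hat Y^{k+1}_t$. Hence
\[
\EE\rho_{k+1}(\hat X^{k+1},\hat Y^{k+1})\le(T+1)\,\EE\rho_k(\hat X^k,\hat Y^k),
\]
and so $\cW_T\le(T+1)^T\AW$.

For the converse, define $\ip_T=X_T$ and $\ip_t=(X_t,\Law(\ip_{t+1}|\cF_t))$. Metrize the state spaces recursively by the sum of $|\cdot|$ and $W$. The isometry theorem of \cite{BBP} states that $\AW(\bX,\bY)$ equals the distance $W$ between the laws of $\ip_0(\bX)$ and $\ip_0(\bY)$.

Since $\hat X^k_T=\delta_{\hat X^{k-1}}$, iterated integration expresses $X$ as a Lipschitz function of $\hat X^k$. Suppose $\ip_{T-k+1}=g(\hat X^{k-1})$ with $g$ Lipschitz. Then $\ip_{T-k}=(X_{T-k},g_\#\hat X^k_{T-k})$ is a Lipschitz function of $\hat X^k$. By induction, $\ip_0$ is a fixed Lipschitz function of $\hat X^T$. Therefore $\AW\le C\cW_T$.
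\end{proof}

{\small
\begin{thebibliography}{BBPSZ25}
\bibitem[Ald81]{Aldous} D.~Aldous. \emph{Weak convergence and the general theory of processes}. Unpublished monograph, 1981.
\bibitem[BBP21]{BBP} D.~Bartl, M.~Beiglb\"ock, G.~Pammer. The Wasserstein space of stochastic processes. arXiv:2104.14245.
\bibitem[BBPSZ25]{BBPSZ} D.~Bartl, M.~Beiglb\"ock, G.~Pammer, S.~Schrott, X.~Zhang. The Wasserstein space of stochastic processes in continuous time. arXiv:2501.14135.
\bibitem[BK10]{BK} D.~Blount, M.~Kouritzin. On convergence determining and separating classes of functions. \emph{Stochastic Process. Appl.} 120, 2010.
\bibitem[BLO20]{BLO} P.~Bonnier, C.~Liu, H.~Oberhauser. Adapted topologies and higher rank signatures. arXiv:2005.08897.
\bibitem[BPSZ23]{BPSZ} M.~Beiglb\"ock, G.~Pammer, S.~Schrott, X.~Zhang. Representing general stochastic processes as martingale laws. arXiv:2312.16725.
\bibitem[CF17]{CF} I.~Chevyrev, P.~Friz. Canonical RDEs and general semimartingales as rough paths. arXiv:1704.08053.
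\bibitem[CO18]{CO} I.~Chevyrev, H.~Oberhauser. Signature moments to characterize laws of stochastic processes. arXiv:1810.10971.
\bibitem[Dud69]{Dudley} R.~M.~Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40, 1969.
\bibitem[HK84]{HK} D.~Hoover, H.~J.~Keisler. Adapted probability distributions. \emph{Trans. Amer. Math. Soc.} 286, 1984.
\bibitem[HLLLS23]{HLLLS} B.~Horvath, M.~Lemercier, C.~Liu, T.~Lyons, C.~Salvi. Optimal stopping via distribution regression: a higher rank signature approach. arXiv:2304.01479.
\bibitem[Hoo91]{Hoover} D.~Hoover. Convergence in distribution and Skorokhod convergence for the general theory of processes. \emph{Probab. Theory Related Fields} 89, 1991.
\bibitem[Klo12]{Kloeckner} B.~Kloeckner. A generalization of Hausdorff dimension applied to Hilbert cubes and Wasserstein spaces. \emph{J. Topol. Anal.} 4, 2012.
\bibitem[KV16]{KV} W.~Kong, G.~Valiant. Spectrum estimation from samples. arXiv:1602.00061.
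\bibitem[NS64]{NS} D.~J.~Newman, H.~S.~Shapiro. Jackson's theorem in higher dimensions. In \emph{On Approximation Theory}, Birkh\"auser, 1964.
\bibitem[Pam22]{Pammer} G.~Pammer. A note on the adapted weak topology in discrete time. arXiv:2205.00989.
\bibitem[Sko56]{Sk} A.~V.~Skorokhod. Limit theorems for stochastic processes. \emph{Theory Probab. Appl.} 1, 1956.
\bibitem[TNL24]{TNL} J.~Tao, H.~Ni, C.~Liu. High rank path development: an approach of learning the filtration of stochastic processes. arXiv:2405.14913.
\end{thebibliography}}

\appendix
\section{Verification of Example~\ref{ex:fail}}\label{app:ex}
(1) Let $x^j=(0,\dots,0,b_j)$. In each degree, $\Sig(x^j)-\Sig(0)$ is a combination of words in $e$ and $b_j$ that contain $b_j$. For different $j$ these tensors are orthogonal and have equal norms. Hence
\[
\|\EE\Sig(X^n)-\Sig(0)\|=n^{-1/2}\|\Sig(x^1)-\Sig(0)\|\to0 .
\]
After shrinking the $b_j$, the same argument applies to any normalization $\lambda_0$ that is constant near the zero path.

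(2) Let $\xi,\zeta$ be independent uniform signs, and let $e_1,e_2$ be the standard basis of $\R^2$. Put $X_t=0$ for $t<1$ and $X_1=\xi e_1+1_{\{\xi=1\}}\zeta e_2$. For $n\ge3$, let the $n$-th filtration reveal $\xi$ at time $\frac12$ and $\zeta$ at time $\frac12+\frac1n$. The limiting filtration reveals both at time $\frac12$. The filtrations agree outside $[\frac12,\frac12+\frac1n)$. By induction on the rank, all prediction processes converge almost surely in setting (HK).

The martingale $\EE[X_1|\cF_t]$ is the spatial degree one part of $\EE[\Sig(X)|\cF_t]$. On all sufficiently fine partitions, the spatial part of its signature equals
\[
\exp(\xi e_1)\exp(1_{\{\xi=1\}}\zeta e_2)\quad\text{for finite }n,\qquad\exp(\xi e_1+1_{\{\xi=1\}}\zeta e_2)\quad\text{in the limit}.
\]
These are also the Marcus signatures of \cite{CF}. The coefficient of $e_2\otimes e_2\otimes e_1$ is $0$ in the first case and $\frac161_{\{\xi=1\}}$ in the second. So the expected signatures do not converge, and this remains true after any positive dilation of these signatures.

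\section{Skorokhod's Modulus}\label{app:sk}
Lemma~\ref{lem:sk} is a form of Skorokhod's convergence criterion \cite{Sk}.

\begin{proof}[Proof of Lemma~\ref{lem:sk}]
For a time change $\vartheta$ we have
\[
|w_k(y)-w_k(y')|\le6\|y-y'\circ\vartheta\|_\infty+4k\|\vartheta-\mathrm{id}\|_\infty,
\]
which gives $J_1$-continuity. For the other claims we may pass to subsequences and assume that $y^n\to y$ almost everywhere on $[0,2]$. In particular $y^n_1\to y_1$. By right-continuity, the suprema defining $w_k(y)$ can be restricted to times of convergence. This gives lower semicontinuity.

Now assume that $w_k(y^n)\to w_k(y)$ for all $k$, and fix $\eta\in(0,1)$. Since $y$ is c\`adl\`ag, $w_k(y)<\eta/2$ for some $k$. Put $h=\eta/(2k)$. For large $n$, each $z\in\{y,y^n\}$ oscillates by less than $\eta$ on $[0,h]$ and on $[1-h,1)$, and
\begin{equation}\label{eq:mod}
\|z_t-z_s\|\wedge\|z_u-z_t\|<\eta\qquad\text{for }s\le t\le u\le s+h .
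\end{equation}
Choose a partition of $[0,1]$ of mesh at most $h$ whose inner points are times of convergence and continuity points of all the paths. For large $n$, we have $\|y^n-y\|<\eta$ at these points and at $1$. On the first and last intervals it follows that $\|y^n-y\|\le3\eta$.

On any other interval $[s,u]$, each $z$ stays within $\eta$ of $\{z_s,z_u\}$. If $\|y_u-y_s\|\le5\eta$, then $\|y^n-y\|\le8\eta$ on $[s,u]$. Otherwise $\|z_u-z_s\|>3\eta$ for both paths. Each then jumps from the $\eta$-ball around $z_s$ to the one around $z_u$ at some time in $(s,u)$, and \eqref{eq:mod} prevents a return.

Let $\vartheta$ be the piecewise linear time change that fixes the partition and matches these jump times. Then $\|\vartheta-\mathrm{id}\|_\infty\le h$ and $\|y^n\circ\vartheta-y\|_\infty\le8\eta$.
\end{proof}

\section{Polynomials on the Simplex}\label{app:poly}
\begin{proof}[Proof of Lemma~\ref{lem:poly}]
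(1) We transfer a kernel of Newman--Shapiro type \cite{NS} from the sphere. Put $\gamma=(m+1)/2$. If $k<\gamma$, a constant kernel works, so let $k\ge\gamma$.

Under the uniform probability on the unit sphere of $\R^{m+3}$, a coordinate has a law $\varpi$ with density proportional to $(1-s^2)^{\gamma-1/2}$. Its orthonormal polynomials are the normalized Gegenbauer polynomials. They satisfy $sP_j=a_{j+1}P_{j+1}+a_jP_{j-1}$, where $a_j>0$ and
\[
4a_j^2=1-\frac{\gamma(\gamma-1)}{(j+\gamma)(j+\gamma-1)} .
\]
In particular $2a_j\ge4a_j^2\ge1-\gamma^2/j^2$. Let $G=\sum_{j=1}^kc_jP_{k+j}$ with $c_j=\sqrt{2/(k+1)}\,\sin\frac{\pi j}{k+1}$. Then $\int G^2d\varpi=1$ and
\[
\int sG^2\,d\varpi=\sum_{j=1}^{k-1}2a_{k+j+1}c_jc_{j+1}\ge\Big(1-\frac{\gamma^2}{k^2}\Big)\cos\frac\pi{k+1}\ge1-\frac{Cm^2}{k^2}.
\]
For $v\in\Delta_m$ put $\xi=(\sqrt{v_1},\dots,\sqrt{v_m},\sqrt{1-|v|},0,0)$. Draw $\zeta$ on the sphere with density $G(\langle\xi,\zeta\rangle)^2$, and let $Q_{m,k}(v,\cdot)$ be the law of $u=(\zeta_1^2,\dots,\zeta_m^2)$.

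Averaging the density over sign changes of the entries of $\zeta$ does not alter this law. The averaged density is a polynomial of degree at most $4k$ in $\xi$ that is even in each entry. It is thus a polynomial of degree at most $2k$ in $v$, so the kernel has the required form. By Cauchy--Schwarz, $|u-v|\le2\|\zeta-\xi\|_2$. Finally,
\[
\EE\|\zeta-\xi\|_2^2=2\Big(1-\int sG^2\,d\varpi\Big)\le Cm^2/k^2 .
\]

(2) Expand the polynomial in the products of Chebyshev polynomials $\prod_iT_{\alpha_i}(2mv_i-1)$, $|\alpha|\le k$. There are at most $(m+1)^k$ of them. By orthogonality, each coefficient has absolute value at most $2^k$. For $j\ge1$, $T_j$ has leading coefficient $2^{j-1}$ and all its roots in $[-1,1]$. So the coefficients of $T_j(2mv-1)$ have absolute sum at most $(8m)^j$. The total is at most $(16m(m+1))^k\le(6m)^{2k}$.
\end{proof}

\end{document}
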